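# A short proof of the noncommutative Jacobi product formula for $q$-characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grekov's derivation of elliptic Lax matrices from instanton counting rests on one identity: the $\theta$-transform of the orbifold $q$-characters is an ordered infinite product of first-order matrix difference operators. The known combinatorial proofs expand this two-sided product and match its terms with charged Young diagrams. We instead truncate the product and turn it into a one-sided product, as in Cauchy's proof of the triple product identity. The weight of each box then appears directly, as a ratio of two consecutive coefficients. This gives an exact finite identity whose limit is the theorem.

## 1. The theorem

Fix $N\ge1$ and $m,\epsilon\in\mathbb C$. Indices $\omega$ are read modulo $N$. Let $R$ be the ring of formal power series in $q_0,\dots,q_{N-1}$ whose coefficients are meromorphic functions of $x$. (Any field of functions stable under the shifts by $\pm m$ and $\pm\epsilon$ would do.) Let $Y_0,\dots,Y_{N-1}$ be arbitrary units of $R$.

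Write $(i,j)\in\lambda$ for the box in row $i$ and column $j$ of a Young diagram $\lambda$, and put $\sigma_{ij}=m(i-j)+\epsilon(1-j)$. Nekrasov's orbifold $qq$-character [N] at $\epsilon_1=0$, $\epsilon_2=\epsilon$ is

$$
\chi_\omega(x)=Y_{\omega+1}(x+\epsilon)\sum_\lambda\prod_{(i,j)\in\lambda}
q_{\omega+1-j}\,
\frac{Y_{\omega+2-j}(x+\sigma_{ij}+m+\epsilon)\,Y_{\omega+1-j}(x+\sigma_{ij}-m)}
{Y_{\omega+2-j}(x+\sigma_{ij}+\epsilon)\,Y_{\omega+1-j}(x+\sigma_{ij})}.
\tag{1}
$$

As in [G], this formula is the starting point. Since the $Y_\omega$ are arbitrary, it covers equivariant cohomology, K-theory and elliptic cohomology at once.

Put
$$
\hat\chi=\operatorname{diag}(\chi_\omega),\qquad 
\hat Y=\operatorname{diag}(Y_{\omega+1}),\qquad 
Q=\operatorname{diag}(q_\omega),\qquad 
C=\sum_\omega e_\omega e_{\omega+1}^{\,t}.
$$
In $\overleftarrow\prod$ the index increases from right to left. In all other products it increases from left to right.

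**Theorem 1** ([G, Theorem 4.1]). *As formal series in $(z^{1/N}e^{-\epsilon\partial_x})^{\pm1}$ with coefficients in $\operatorname{Mat}_N(R)$,*

$$
\begin{aligned}
&\overleftarrow{\prod_{n\ge1}}\Big(1-z^{\frac1N}Q^n\,\hat Y(x+nm+\epsilon)\,C^{-1}e^{-\epsilon\partial_x}\,\hat Y(x+(n-1)m+\epsilon)^{-1}\Big)\;\hat Y(x+\epsilon)\\
&\qquad\times\prod_{n\ge0}\Big(1-z^{-\frac1N}e^{\epsilon\partial_x}(QC^{-1})^n\,\frac{\hat Y(x-(n+1)m-n\epsilon)}{\hat Y(x-nm-n\epsilon)}\,C^{n+1}\Big)\\
&=\sum_{n\ge0}(-1)^nz^{\frac nN}\hat\chi(x+nm)\Big(\prod_{k=0}^{n-1}Q^{n-k}C^{-1}\Big)e^{-n\epsilon\partial_x}\\
&\qquad+\sum_{n\ge1}(-1)^nz^{-\frac nN}\hat\chi(x-nm)\Big(\prod_{k=1}^{n-1}C^k(QC^{-1})^k\Big)C^ne^{n\epsilon\partial_x}.
\end{aligned}
\tag{2}
$$

## 2. Previous proofs and what is new

Noncommutative theta-products of this kind appear in Nekrasov, Pestun and Shatashvili [NPS, (6.50)–(6.53)]. I know of three proofs of (2) or its close relatives.

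- **Grekov** [G, §5] expands both products. He uses the boson–fermion correspondence to convert the two resulting index sets into a charge and a Young diagram. He then compares weights by two inductions on boxes, one for the $Y$'s and one for the $q$'s, each with case distinctions.
- **Grekov and Nekrasov** [GN1, §2] prove an abstract version, and theirs is the simplest earlier proof I know. It uses the same correspondence. In place of the inductions, it analyses the boundary ("snake") of the diagram, cuts the diagram at a charge-dependent place, and combines three telescoping products.
- **Zenkevich** [Z, Theorem 4.10] uses $R$-matrices of the quantum toroidal algebra. He obtains an extension of the scalar identity to $\epsilon_1\neq0$, which is not part of Theorem 1 and is not treated here.

What is new here is the proof in §3, through the finite identity (8). It needs no correspondence between pairs of sets and charged diagrams, no cutting of diagrams, and no induction on boxes. Formula (1) is used as it stands, without telescoping, and the $q$'s and $Y$'s are handled together. The only combinatorial fact used is that subtracting a staircase turns a strictly decreasing sequence into a weakly decreasing one.

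The strategy is that of the Gauss–Cauchy proof of the commutative triple product identity [AAR, §10.4]. Expanding a finite one-sided product is familiar from the type $A$ Miura transformation [FR]; see also [GN2, §2]. For $\epsilon=0$, right-hand factors are converted into left-hand ones in [G, §11]. There this is done after the theorem has been proved, in order to study spectral duality.

## 3. The proof

### 3.1. Notation

Let $\mathcal C$ be the commutative ring of diagonal matrices over the fraction field of $R$. Put
$$
S=-z^{1/N}C^{-1}e^{-\epsilon\partial_x},\qquad y_n=\hat Y(x+nm+\epsilon),\qquad f^{[k]}=S^kfS^{-k}.
$$
For $f\in\mathcal C$, the matrix $f^{[k]}$ is diagonal with entries $f_{\omega-k}(x-k\epsilon)$. Define

$$
u_n=Q^ny_nS\,y_{n-1}^{-1}\quad(n\in\mathbb Z),\qquad
v_n=(QS)^n\,\frac{y_{-n-1}}{y_{-n}}\,S^{-n-1}\quad(n\ge0),
\tag{3}
$$

$$
T_n=\prod_{k=0}^{n-1}(Q^{n-k}S),\qquad
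T_{-n}=\Big(\prod_{k=1}^{n-1}S^{-k}(QS)^k\Big)S^{-n}\qquad(n\ge0).
\tag{4}
$$

Factor by factor and term by term, (2) reads

$$
\cdots(1+u_2)(1+u_1)\;y_0\;(1+v_0)(1+v_1)\cdots=\sum_{n\in\mathbb Z}\hat\chi(x+nm)\,T_n .
\tag{5}
$$

To recognise $v_n$ in (2), use $e^{-n\epsilon\partial_x}f(x+\epsilon)e^{(n+1)\epsilon\partial_x}=e^{\epsilon\partial_x}f(x-n\epsilon)$.

Next define

$$
a_n=Q\,\frac{y_{n+1}\,y_{n-1}^{[1]}}{y_n\,y_n^{[1]}},\qquad
w_n(\lambda)=\prod_{(i,j)\in\lambda}a_{n+i-j}^{[j-1]} .
\tag{6}
$$

The $\omega$-th entry of $y_c^{[k]}$ is $Y_{\omega+1-k}(x+cm+(1-k)\epsilon)$. So the factor of the box $(i,j)$ in (1) is the $\omega$-th entry of $a_{i-j}^{[j-1]}$. Replacing $x$ by $x+nm$ replaces each $y_c$ by $y_{c+n}$. Hence (1) reads

$$
\hat\chi(x+nm)=\sum_\lambda w_n(\lambda)\,y_n .
\tag{7}
$$

### 3.2. The finite identity

**Theorem 2.** *Let $\mathcal C$ be a commutative subring of any ring, and let $S$ be a unit with $S\mathcal CS^{-1}=\mathcal C$. Let $Q$ and $y_n$ $(n\in\mathbb Z)$ be units of $\mathcal C$, and use the definitions (3), (4), (6). Then for all integers $A,B\ge0$,*

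$$
(1+u_A)\cdots(1+u_1)\;y_0\;(1+v_0)\cdots(1+v_{B-1})
=\sum_{n=-B}^{A}\ \sum_{\lambda}w_n(\lambda)\,y_nT_n ,
\tag{8}
$$

*where $\lambda$ runs over the diagrams with at most $A-n$ rows and at most $B+n$ columns.*

**Proof.** Put $G_n=y_nT_n$, so that $G_0=y_0$. The definitions give three relations:

$$
\text{(a)}\ \ u_{n+1}=a_nu_n,\qquad
\text{(b)}\ \ u_nG_{n-1}=G_n,\qquad
\text{(c)}\ \ G_{-n}v_n=G_{-n-1},
$$

with $n\in\mathbb Z$ in (a) and (b), and $n\ge0$ in (c). They are checked as follows.

- (a) follows from $u_n=Q^n\big(y_n/y_{n-1}^{[1]}\big)S$.
- (b) says that $T_n=Q^nST_{n-1}$, which is (4) for positive indices. For the others, $S^{-k}(QS)^k=Q^{[-k]}\cdots Q^{[-1]}$ gives $T_{-n}=\big(\prod_{l=1}^{n}(Q^{[-l]})^{n-l}\big)S^{-n}$. Hence $ST_{-n-1}=Q^nT_{-n}$ for $n\ge0$.
- (c) holds because $T_{-n}(QS)^n$ lies in $\mathcal C$, so it commutes with the $y$'s, and $T_{-n}(QS)^nS^{-n-1}=T_{-n-1}$ by (4).

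*Make the product one-sided.* By (c) and (b),
$$
G_{-n}(1+v_n)=G_{-n}+G_{-n-1}=(1+u_{-n})\,G_{-n-1}.
$$
Applying this for $n=0,\dots,B-1$ turns the left side of (8) into
$$
(1+u_A)(1+u_{A-1})\cdots(1+u_{1-B})\,G_{-B}
=\sum_{k=0}^{A+B}\ \sum_{A\ge r_1>\dots>r_k>-B}u_{r_1}\cdots u_{r_k}\,G_{-B}.
$$

*Read off the terms.* Put $n=k-B$ and $r_j=n+1-j+c_j$. The condition on the $r_j$ becomes $A-n\ge c_1\ge\dots\ge c_{B+n}\ge0$. So the $c_j$ are the column lengths of a diagram $\lambda$ as in (8), and each such diagram occurs once. By (a),
$$
u_{r_j}=\Big(\prod_{i=1}^{c_j}a_{n+i-j}\Big)\,u_{n+1-j}.
$$
Move this bracket to the left past the $j-1$ preceding $u$'s, using $u_rf=f^{[1]}u_r$ for $f\in\mathcal C$. It becomes $\prod_{i=1}^{c_j}a_{n+i-j}^{[j-1]}$, which is the contribution of column $j$ to $w_n(\lambda)$. Therefore, by (b),
$$
u_{r_1}\cdots u_{r_k}\,G_{-B}=w_n(\lambda)\,u_nu_{n-1}\cdots u_{1-B}\,G_{-B}=w_n(\lambda)\,G_n .\qquad\blacksquare
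$$

### 3.3. Proof of Theorem 1

In the setting of §3.1, neither side of (8) contains a negative power of $Q$, so (8) is an identity over $R$. Let $I=(q_0,\dots,q_{N-1})$. For $n\ge1$, the coefficients of $u_n$ and $v_n$ lie in $I^n$. For every $n\in\mathbb Z$, those of $w_n(\lambda)y_nT_n$ lie in $I^{|\lambda|+n(n+1)/2}$.

So modulo any power of $I$, only finitely many factors and finitely many pairs $(n,\lambda)$ contribute to (5), expanded by (7). All of them occur in (8) once $A$ and $B$ are large. Hence (5) holds modulo every power of $I$, which proves (2). $\blacksquare$

## 4. Remarks

**Numerical couplings.** By (8), the coefficient of $(z^{1/N}e^{-\epsilon\partial_x})^n$ in the truncated product is a partial sum of the series for $\hat\chi(x+nm)$, times a constant matrix. So (2) also holds coefficientwise for complex $q_\omega$, wherever those series converge absolutely.

**The scalar case.** For $N=1$ we have $T_n=q_0^{n(n+1)/2}S^n$, and (5) is the scalar formula [G, Theorem 4.4]. If also $Y_0=1$ and $\epsilon=0$, then (8) is the classical finite form of Jacobi's identity.

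**The abstract identity of [GN1].** Suppose commuting units $Y_{a,b}$ satisfy $SY_{a,b}S^{-1}=Y_{a+1,b+1}$. Take $Q=1$ and $y_n=Y_{n,0}$. Then $T_n=S^n$ and
$$
u_n=\frac{Y_{n,0}}{Y_{n,1}}S,\qquad v_n=\frac{Y_{-1,n}}{Y_{0,n}}S^{-1},\qquad
a^{[j-1]}_{n+i-j}=\frac{Y_{n+i-1,j}\,Y_{n+i,j-1}}{Y_{n+i-1,j-1}\,Y_{n+i,j}} .
$$
Thus (8) is also a finite form of the Grekov–Nekrasov identity.

## Appendix. Krichever's Lax matrix

The proof of Theorem 1 is complete and does not use this appendix. Here we derive the principal application in [G], the Lax matrix of [K], correcting two normalisations. The method is the factorisation of Lax matrices through a matrix of theta functions [H, VZ].

Take $\epsilon=0$ and $0<|q_\omega|<1$, and put $q=q_0\cdots q_{N-1}$. Write $q_l=x_l/x_{l-1}$ for $l\in\mathbb Z$, so that $x_{l+N}=qx_l$. Define $\pi_l$ by $\pi_0=1$ and $\pi_{l+1}=x_l\pi_l$. Put
$$
\theta(w)=\prod_{n\ge0}(1-q^{n+1})(1-q^nw)(1-q^{n+1}/w),\qquad E_1(w)=\frac{w\theta'(w)}{\theta(w)} .
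$$
The zero set of $\theta$ is $q^{\mathbb Z}$, and $\theta(qw)=\theta(1/w)=-\theta(w)/w$. Assume $z\in\mathbb C^\times\setminus q^{\mathbb Z}$. Matrix indices run over $0,\dots,N-1$.

Conjugate (2) by $\operatorname{diag}(z^{\omega/N})$, and identify $\mathbb C^N$ with the sequences satisfying $\psi_{l+N}=z^{-1}\psi_l$. Then $(S\psi)_l=-\psi_{l-1}$. Let $\mathfrak D(x,z)$ be the right side of (5) in this basis.

We assume the gauge-theory input that [G] takes from [N]. In equivariant cohomology it is
$$
\hat\chi(x)=b\,(x-P),\qquad P=\operatorname{diag}(p_i),\qquad b=\operatorname{diag}(b_i),\qquad b_i=\prod_{l\ge1}\Big(1-\frac{x_i}{x_{i-l}}\Big)^{-1},
$$
with $p_i$ conjugate to $\log x_i$. Hence $\mathfrak D=\mathfrak D_0(z)+x\,\mathfrak D_1(z)$. Put
$$
\gamma_i=\frac{(-x_i)^{i-N}}{\pi_i},\qquad W=\operatorname{diag}\Big(b_i\gamma_i\prod_{k\ne i}\theta(x_i/x_k)\Big).
$$

**Proposition 3.** *The matrix $L=-W^{-1}\mathfrak D_0\mathfrak D_1^{-1}W$ is Krichever's Lax matrix*
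$$
L_{ij}=\big(\tilde p_i-mE_1(z)\big)\delta_{ij}-m(1-\delta_{ij})\frac{\theta'(1)\,\theta(zx_i/x_j)}{\theta(z)\,\theta(x_i/x_j)},
$$
*with canonical momenta $\tilde p_i=p_i+m\big(N-i-\sum_{k\ne i}E_1(x_i/x_k)\big)$.*

**Proof.** Let $\Theta(s)=\sum_ns^nT_n$. Then $\mathfrak D=(x-P)\,b\,\Theta(1)+m\,b\,\Theta'(1)$.

The recursion $T_n=Q^nST_{n-1}$ gives $(T_n\psi)_i=(-x_i)^n(\pi_{i-n}/\pi_i)\,\psi_{i-n}$. Hence
$$
\Theta(s)_{ij}=s^{i-N}\gamma_i\,f_j(sx_i),\qquad f_j(\xi)=\sum_{k\in\mathbb Z}z^{-k}\pi_{j+Nk}\,(-\xi)^{N-j-Nk}.
$$
Since $\pi_{l+N}=q^l\pi_N\pi_l$, these series converge. They lie in the space $V$ of holomorphic functions on $\mathbb C^\times$ satisfying
$$
f(q\xi)=z^{-1}\pi_N(-\xi)^{-N}f(\xi).
$$
This equation determines all Laurent coefficients from $N$ consecutive ones, so the $f_j$ form a basis of $V$.

The functions $g_j(\xi)=\theta(z\xi/x_j)\prod_{k\ne j}\theta(\xi/x_k)$ also lie in $V$, and $g_j(x_i)\neq0$ exactly when $i=j$. So they form a second basis, and every $f\in V$ equals $\sum_jf(x_j)\,g_j/g_j(x_j)$. It follows that $\Theta(1)$ is invertible and
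$$
\big(\Theta(s)\Theta(1)^{-1}\big)_{ij}=s^{i-N}\,\frac{\gamma_i}{\gamma_j}\,\frac{g_j(sx_i)}{g_j(x_j)}.
$$
Therefore $M(s)=W^{-1}b\,\Theta(s)\Theta(1)^{-1}b^{-1}W$ has entries

$$
M(s)_{ij}=s^{i-N}\,\frac{\theta(zsx_i/x_j)}{\theta(z)}\,\frac{\prod_{k\ne j}\theta(sx_i/x_k)}{\prod_{k\ne i}\theta(x_i/x_k)} .
\tag{9}
$$

Now $L=P-mM'(1)$, and differentiating (9) gives the stated entries. Finally, $E_1(w)+E_1(1/w)=1$ shows that $x_k\,\partial\tilde p_i/\partial x_k$ is symmetric in $i$ and $k$. So the shift of momenta is canonical. $\blacksquare$

**The series for $L$.** When all $Y_\omega=1$, the series (1) equals $b_\omega$, because a row of length $l$ has weight $x_\omega/x_{\omega-l}$. Theorem 2 with $sS$ in place of $S$ then gives, in the absolutely convergent limit,
$$
b\,\Theta(s)=\overleftarrow{\prod_{n\ge1}}(1+sQ^nS)\ \prod_{n\ge0}\big(1+s^{-1}(QS)^nS^{-n-1}\big).
$$
Substituting this into $WLW^{-1}=P-m\,b\,\Theta'(1)\,(b\,\Theta(1))^{-1}$ and applying Leibniz's rule gives the series in [G, Theorem 4.5].

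**K-theory.** Here the input is $\hat\chi(x)=b\,(1-e^{-\beta(x-P)})$. It gives $W^{-1}\mathfrak D\,(b\,\Theta(1))^{-1}W=1-e^{-\beta x}e^{\beta P}M(e^{-\beta m})$. By (9), $e^{\beta P}M(e^{-\beta m})$ is the elliptic Ruijsenaars–Schneider Lax matrix.

**The two corrections.** The statement printed in [G, Theorem 4.5] has $p_i$ in place of $\tilde p_i$, and a different diagonal matrix $U$ in place of $W$. Both changes are needed. For $N=2$, $q_0\to0$ and $q_1=t$,
$$
\Theta(s)=\begin{pmatrix}1+t/(zs^2)&-1/s\\-ts-1/(zs)&1\end{pmatrix}.
$$
This gives $L_{00}=p_0-mE_1(z)+m-mt/(1-t)$ in every diagonal gauge. Also, the residue of $\Theta'(1)\Theta(1)^{-1}$ at $z=1$ has all entries equal to $1$. The gauge matrix must therefore be proportional to $b=\operatorname{diag}\big(1,\frac1{1-t}\big)$, whereas $U=\operatorname{diag}\big(1,\frac{1-2t}{1-t}\big)$. Neither correction affects Theorem 1.
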